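\documentclass[final]{svjour2}
\usepackage{amsmath,amssymb}
\journalname{Journal of Low Temperature Physics}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ec}{E_{\mathrm{cl}}}

\begin{document}

\title{Energy spectra of quantized vortex tangles that reproduce a
prescribed classical flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that any sufficiently smooth homogeneous turbulent flow is exactly the
mean flow of a random tangle of disjoint loops with one fixed circulation
$\kappa$. A first construction uses circular rings and is exactly solvable. It
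has $k^2$, $k^{-5/3}$ and $k^{-1}$ ranges, with a Kolmogorov range of unlimited
width, and it inherits the intermittency exponents of the flow. We then find the
least cost of such a representation. If $\bo$ is the classical vorticity, the
infimum of the line density is $\av{|\bo|}/\kappa$, and that of the added
$k^{-1}$ tail is $\kappa\av{|\bo|}/4\pi k$. A second construction approaches both
values while keeping the added energy bounded in every octave. Finally, we
compute the 3D spectrum of a line carrying Gaussian Kelvin waves of arbitrary
amplitude. The term with the Kelvin-wave exponent, earlier interpreted as a
Kolmogorov spectrum, has a negative coefficient.\newline

PACS number(s): 67.25.dk, 47.37.+q, 47.27.Gs
\end{abstract}

\section{Introduction}

The vorticity of a superfluid is confined to lines of fixed circulation
$\kappa$, yet at large scales its turbulence resembles that of an ordinary fluid.
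This raises the question of how closely a set of such lines can imitate a
classical flow. The usual test is the energy spectrum. For a loop $\gamma$ given
by $\bs(\xi)$, and with the fluid density set to one, it is \cite{KN,N13}
\begin{equation}\label{loop}
E_\gamma(k)=\frac{\kappa^2}{4\pi^2}\oint\!\!\oint
\bs'(\xi_1)\cdot\bs'(\xi_2)\,
\frac{\sin(k|\bs(\xi_1)-\bs(\xi_2)|)}{k|\bs(\xi_1)-\bs(\xi_2)|}\,d\xi_1d\xi_2 .
\end{equation}
Nemirovskii \cite{N13} averaged (\ref{loop}) over several solvable ensembles. He
found $k^2$ at small $k$ and $k^{-1}$ at large $k$, and left open the Kolmogorov
range between them. Later, a reconnecting pair of lines was found to give a slope
near $-5/3$ over at most about 1.5 decades \cite{N14,N19}. Bundles or planar
clusters with a tuned power-law density also give this slope \cite{N15,BA}. The
Poisson filament model of Flandoli and Gubinelli \cite{FG} has Kolmogorov or
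multifractal scaling, but its filaments have variable thickness and strength.
Simulations and a random-walk model relate the $-5/3$ law in superfluids to
polarization of the lines \cite{PMK}, and there are numerical methods for
converting a given field into filaments of equal strength \cite{WPS}.

We ask for more than a slope: the tangle must reproduce a whole given flow, at
fixed $\kappa$. By a \emph{tangle} we mean a statistically homogeneous countable
family of oriented rectifiable lines without ends, with finite mean length $\cL$
per unit volume. Its vorticity is $\bO=\sum_\gamma\bO_\gamma$, where
$\bO_\gamma=\kappa[\gamma]$ and $[\gamma]=\int\bs'\delta(\bx-\bs)\,d\xi$. The
spectrum $E$ of any homogeneous vorticity field is defined by
\begin{equation}\label{def}
\av{|\phi*\bO|^2}=2\int_0^\infty k^2|\hat\phi(k)|^2E(k)\,dk
\end{equation}
for radial test functions $\phi$. In general $E\,dk$ is a measure, and isotropy
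is not assumed.

The \emph{classical flow} is a nonzero homogeneous solenoidal random field
$\bu$, with vorticity $\bo$ and spectrum $\Ec$ having no atom at $k=0$. We put
\[
U_m^2=2\int_0^\infty k^{2m}\Ec\,dk,\qquad \cL_0=\av{|\bo|}/\kappa ,
\]
and assume only that $U_0$ and $U_2$ are finite. A tangle \emph{represents} $\bu$
if the two are jointly homogeneous and the conditional mean $\av{\bO\,|\,\bu}$
equals $\bo$. Then $\bO-\bo$ is uncorrelated with $\bo$, so
\begin{equation}\label{split}
E(k)=\Ec(k)+Q(k),\qquad Q\ge0,
\end{equation}
where the \emph{excess} $Q$ is the spectrum of $\bO-\bo$.

In our ensembles the loops form a Poisson process once $\bu$, and possibly some
auxiliary variables, are fixed. Its intensity $\nu$ satisfies
$\int\bO_\gamma\,\nu(d\gamma)=\bo$. The conditional variance of $\phi*\bO$ is then
$\int|\phi*\bO_\gamma|^2\nu(d\gamma)$. Homogeneity and Parseval's identity give
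\begin{equation}\label{shot}
Q(k)=\text{mean of }\textstyle\sum_\gamma E_\gamma(k)\text{ per unit volume}.
\end{equation}

Section 3 gives a solvable representation of any $\bu$ by rings. Sections 4
and 5 determine the least possible line density and $k^{-1}$ tail. Section 6
treats Kelvin waves. As in \cite{N13}, the results concern ensembles at one
instant of time. Below, $C$ denotes constants that do not depend on the flow.

\section{Regular structure (vortex ring)}

Take a ring of radius $R$ and unit normal $\bn$. Its vorticity is
$\kappa\,\mathrm{curl}(\bn\,\delta_{\rm disk})$. The Fourier transform of
$\delta_{\rm disk}$ is $\pi R^2j(kR\sin\theta)$, where $j(y)=2J_1(y)/y$ and
$\theta$ is the angle between $\bn$ and $\bk$. We use two classical
integrals \cite{Watson}:
\begin{gather}
\int_0^{\pi/2}J_1^2(y\sin\theta)\sin\theta\,d\theta=\frac{G(y)}{2y},
\qquad G(y)=\int_0^{2y}J_2(t)\,dt,\label{G}\\
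\int_0^{\pi/2}J_1(y\sin\theta)\sin^2\theta\,d\theta=\frac{y\,b(y)}3,
\qquad b(y)=\frac{3(\sin y-y\cos y)}{y^3}.\label{b}
\end{gather}
We have $0\le G\le C\min(y^3,1)$, $G\simeq y^3/3$ at small $y$, and
$G(\infty)=1$. Integration by parts gives $\int_0^\infty G(y)y^{-2}dy=1$.

Formula (\ref{loop}) is $1/4\pi^2$ times the average of $|\hat\bO_\gamma|^2$ over
the directions of $\bk$. For the ring
$|\hat\bO_\gamma|=2\pi\kappa R|J_1(kR\sin\theta)|$, so
\begin{equation}\label{ring}
E_{\rm ring}(k)=2\pi R\,\frac{\kappa^2}{4\pi k}\,G(kR).
\end{equation}
Let $d\bn$ be the uniform probability measure on the sphere. By axial symmetry
about $\bk$ and (\ref{b}), every vector $\mathbf a\perp\bk$ satisfies
\begin{equation}\label{ball}
\int j(kR\sin\theta)\,\bn\,(\bn\cdot\mathbf a)\,d\bn=\tfrac13\,b(kR)\,\mathbf a .
\end{equation}

\section{Polarized rings of various radii}

The description of a flow by small loops that carry its impulse is well known
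\cite{Chorin}. With loops of a single radius $R$ it needs a line density of order
$\av{|\bu|}/\kappa R$, which is far more than $\cL_0$ when $R$ is small. We
instead assign each octave of the flow to rings of the corresponding size, as in
Calder\'on's reproducing formula.

The function $b$ is positive on $[1,2]$. Fix a smooth $\psi\ge0$ supported there
with $\int\psi(y)b(y)\,dy/y=1$. Let $\bu_R$ be the field $\bu$ filtered by
$\psi(kR)$. Given $\bu$, place rings with centre $\bx$, normal $\bn$ and radius
$R$ as a Poisson process of intensity
\begin{equation}\label{nu}
d\nu=\frac{6}{\pi\kappa R^2}\,[\bn\cdot\bu_R(\bx)]_+\;d^3x\,d\bn\,\frac{dR}{R},
\qquad [t]_+=\max(t,0).
\end{equation}
The average of $[\bn\cdot\bu_R]_+$ over $\bn$ is $|\bu_R|/4$. Hence
\begin{equation}\label{mu}
\cL=\int_0^\infty\mu(R)\frac{dR}{R},\qquad
\mu(R)=\frac{3\av{|\bu_R|}}{\kappa R}.
\end{equation}
Since $\av{|\bu_R|}\le C\min(U_0,R^2U_2)$, we get
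\begin{equation}\label{cost}
\cL\le C\,(U_0U_2)^{1/2}/\kappa .
\end{equation}
The translations that make two given rectifiable curves meet form a set of zero
volume. The centres have a density, so almost surely no two rings meet.

Reversing $\bn$ reverses the vorticity of a ring. In the mean vorticity we may
therefore replace $[\bn\cdot\bu_R]_+$ by $\bn\cdot\bu_R/2$. By (\ref{ball}), the
rings in $dR/R$ contribute the curl of the field with Fourier transform
\[
\kappa\cdot\frac{6}{\pi\kappa R^2}\cdot\frac{\pi R^2}{2}\cdot\frac{b(kR)}3\,
\hat\bu_R=b(kR)\psi(kR)\,\hat\bu .
\]
The integral of $b(kR)\psi(kR)$ over $dR/R$ is $1$ for every $k>0$, so the
conditional mean of $\bO$ is $\bo$. Combining (\ref{split}), (\ref{shot}) and
(\ref{ring}), we obtain the following result.

\begin{theorem}\label{T1}
Every classical flow is represented by the tangle (\ref{nu}) of disjoint rings of
circulation $\kappa$. The tangle is isotropic if the flow is. For all $k>0$,
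\begin{equation}\label{exact}
E(k)=\Ec(k)+\frac{\kappa^2}{4\pi k}\int_0^\infty\mu(R)\,G(kR)\,\frac{dR}{R}.
\end{equation}
\end{theorem}

For an isotropic Gaussian flow everything is explicit in terms of $\Ec$, because
then $\mu(R)=(\kappa R)^{-1}[(48/\pi)\int\psi^2(kR)\Ec\,dk]^{1/2}$.

Now let $\ell=(\kappa^3/\varepsilon)^{1/4}$. Take any flow with
$\Ec=C_K\varepsilon^{2/3}k^{-5/3}$ for $1/R_0\le k\le1/\ell$ and $\Ec=0$
elsewhere, where $C_K$ is a fixed constant. Then
$\mu(R)\le C\ell^{-2}(\ell/R)^{2/3}$, and $\mu$ vanishes outside $[\ell,2R_0]$.
Thus $\cL\le C\ell^{-2}$. Since $\int G(y)y^{-5/3}dy$ is finite, also
$Q\le C\kappa^2\ell^{-4/3}k^{-1/3}$. Formula (\ref{exact}) gives
\begin{equation}\label{three}
E(k)=\begin{cases}
\dfrac{\kappa^2k^2}{12\pi}\displaystyle\int\mu R^2dR\;[1+o(1)], & kR_0\to0,\\[8pt]
C_K\varepsilon^{2/3}k^{-5/3}\,\bigl[1+O\bigl((k\ell)^{4/3}\bigr)\bigr],
 & 1/R_0\le k\le1/\ell,\\[4pt]
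\dfrac{\kappa^2\cL}{4\pi k}\,[1+o(1)], & k\ell\to\infty .
\end{cases}
\end{equation}
The constants in the middle line and in the bound on $\cL$ do not depend on
$R_0/\ell$. The Kolmogorov range can therefore be arbitrarily wide at bounded
line density.

Higher moments are reproduced too. Return to a general flow, and let $\bv_r$ be
the velocity of the tangle filtered by $\psi(kr)$. Then $\bv_r=K_r*\bO$ and
$\bu_r=K_r*\bo$, where $K_r(\bx)=r^{-2}K(\bx/r)$ and $K$ is a rapidly decreasing
matrix kernel. For $p\ge2$ put $\|\cdot\|_p=\av{|\cdot|^p}^{1/p}$ and
$\cL_p=\int\|\bu_R\|_p\,dR/\kappa R^2$.

A ring has length at most $2\pi t$ in any ball of radius $t$. Its contribution to
$\bv_r$ at a point therefore has modulus $F_\gamma\le C\kappa/r$. Moreover
$\int|K_r|\,d^3x=Cr$, so (\ref{nu}) and Minkowski's inequality give
$\|\int F_\gamma\,d\nu\|_p\le C\kappa r\cL_p$. Hence $V=\int F_\gamma^2\,d\nu$
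obeys $\|V\|_p\le C\kappa^2\cL_p$. The moment inequality for compensated Poisson
sums \cite{App} states that
\[
\av{|\bv_r-\bu_r|^p\,|\,\bu}\le C_p\Bigl(V^{p/2}+\int F_\gamma^p\,d\nu\Bigr).
\]
The last integral is at most
$(C\kappa/r)^{p-2}V\le V^{p/2}+(C\kappa/r)^p$. Therefore
\begin{equation}\label{moments}
\|\bv_r-\bu_r\|_p\le C_p\,\kappa\,(\cL_p^{1/2}+1/r).
\end{equation}
Suppose that $\bu_R=0$ for $R<\ell$ and that
$\|\bu_R\|_p\le a_p(R/\ell)^{\zeta_p/p}$, with $0<\zeta_p<p$ and
$a_p\ge\kappa/\ell$. Suppose also that the reverse inequality holds in the
inertial range, up to a constant. For $r\ge\ell$ the right side of
(\ref{moments}) is then $O(a_p)$. In the inertial range we get
$\|\bv_r\|_p/\|\bu_r\|_p=1+O((\ell/r)^{\zeta_p/p})$. The tangle thus has the same
exponents $\zeta_p$ as the flow, anomalous or not.

\section{Loops of nearly minimal length}

Let $\phi$ be a probability density. By Jensen's inequality, any representing
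tangle has $\kappa\cL\ge\av{|\phi*\bO|}\ge\av{|\phi*\bo|}$. Shrinking $\phi$ gives
$\cL\ge\cL_0$, which is Feynman's rule written as an inequality. Approximations of
smooth vorticity by quantized lines of nearly this length are known in the limit
of vanishing circulation \cite{BJOS}. At fixed $\kappa$, sampling the classical
vortex lines does not by itself control $Q$, because a tightly coiled line can
have a very large spectrum per unit length.

We therefore control the \emph{growth} $m(\gamma)$. It is the supremum, over
closed balls, of the length of $\gamma$ in the ball divided by the radius. The
two preparatory steps below are versions of Smirnov's decomposition \cite{Sm} and
of the surgery lemma of Hernandez and Spector \cite{HS,GHS}. We prove them in the
form needed. Lengths $|\gamma|$ are counted with multiplicity.

\paragraph{Cutting a polygon.}
Let $M\ge6$ and $q=(M+2)/(M-2)$. We claim that for any closed polygon $P$ there
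are finitely many simple closed polygons $\gamma_i$ with
\begin{equation}\label{cut}
[P]=\sum_i[\gamma_i],\qquad m(\gamma_i)\le M+4,\qquad\sum_i|\gamma_i|\le q|P| .
\end{equation}
We first ignore simplicity and use induction on the number of edges. If
$m(P)\le M$, there is nothing to do. Otherwise take the shortest initial chain of
edges whose growth exceeds $M$. A segment has growth $2$, so the chain has growth
at most $M+2$. Choose a ball of radius $t$ that contains a length greater than
$Mt$ of the chain. Let $I$ be the arc between the first and last points of the
chain in this ball. The chord of $I$ has length at most $2t<2|I|/M$. The arc
contains parts of more than $M/2$ edges, hence of at least four.

Split off the loop formed by $I$ and its chord. It has growth at most $M+4$ and
length at most $(1+2/M)|I|$. In the remaining polygon $I$ is replaced by the
chord, so at least four edges become at most three, and the length falls by at
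least $(1-2/M)|I|$. By induction the total length is at most
\[
(1+2/M)|I|+q\bigl(|P|-(1-2/M)|I|\bigr)=q|P| .
\]
Finally, subdivide each piece at its self-intersections and cancel opposite
overlapping edges. The result is a finite directed graph with equal in- and
out-degrees, which splits into simple cycles. Neither length nor growth
increases, and (\ref{cut}) follows.

\paragraph{Approximating a field.}
Let $\bff$ be an integrable solenoidal field supported in a ball. Then $\bff$ is a
weak limit of finite sums $\sum c_a[P_a]$, with $c_a>0$ and closed polygons $P_a$
in the doubled ball, such that $\limsup\sum c_a|P_a|\le\int|\bff|$.

To see this, mollify $\bff$, and let $\gamma_\bx$ be its integral curve from $\bx$
over a time $T$. The flow of $\bff$ preserves volume. Integrating over the doubled
ball, we have
\[
\bff=\frac1T\int[\gamma_\bx]\,d^3x,\qquad
\int|\bff|=\frac1T\int|\gamma_\bx|\,d^3x .
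\]
Closing each curve by a chord changes both right sides by a mass $O(1/T)$. Now
replace the integral by a Riemann sum and the curves by polygons. Weights and
vertices can be taken rational, so the sums come from a fixed countable list.

\paragraph{The tangle.}
Fix $0<\eta\le1$ and put $M=2+8/\eta$, so that $q=1+\eta/2$. Take a cubic lattice
of period $H$ with uniformly random position and orientation, independent of
$\bu$. Let $\bx_j$ be its nodes. Let $\chi_j\ge0$ be a smooth partition of unity
formed by translates of one compactly supported function of $\bx/H$. The fields
$\bo_j=\mathrm{curl}(\chi_j\bu)$ are solenoidal and sum to $\bo$, and
\[
H^{-3}\Bigl\langle\int|\bo_j|\Bigr\rangle\le\av{|\bo|}+CU_0/H .
\]
Fix $\delta>0$ and a smooth radial probability density $\phi$ with support of
radius at most $H$. In the lattice frame centred at $\bx_j$, take the first sum
$\Pi_j=\sum c_a[P_a]$ in the list for which
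\[
\sum c_a|P_a|\le\int|\bo_j|+\delta H^3,\qquad
\sup\,(|\bff_j|+|\nabla\bff_j|)\le\delta,
\]
where $\bff_j=\phi*(\bo_j-\Pi_j)$. Such a sum exists, because convolution with
$\phi$ turns weak convergence with bounded mass and support into $C^1$
convergence. This rule is measurable and respects homogeneity.

Cut each $P_a$ as in (\ref{cut}). Of each piece, independently, take a Poisson
number of copies with mean $c_a/\kappa$. Shift each copy by an independent vector
with density $\phi$. Given $\bu$ and the lattice, these loops have mean vorticity
$\phi*\bo-\bff$, where $\bff=\sum_j\bff_j$.

The missing vorticity is $\bo-\phi*\bo+\bff$. Each $\bff_j$ is solenoidal, so
$\bff$ is the divergence of the homogeneous tensor
$\sum_j(\bx-\bx_j)\otimes\bff_j$, which is bounded by $CH\delta$. Also
$|\nabla\bff|\le C\delta$. By the spectral representation, the missing vorticity
is therefore the curl of a homogeneous solenoidal field $\mathbf w$ with
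\[
U_0(\mathbf w)\le U_0(\bu-\phi*\bu)+CH\delta,\qquad
U_2(\mathbf w)\le U_2(\bu-\phi*\bu)+C\delta .
\]
Add the rings (\ref{nu}) built from $\mathbf w$. The conditional mean of the whole
tangle is now exactly $\bo$. By (\ref{cost}),
\[
\kappa\cL\le(1+\eta/2)\bigl(\av{|\bo|}+CU_0/H+\delta\bigr)
+C\bigl(U_0(\mathbf w)U_2(\mathbf w)\bigr)^{1/2}.
\]
Choose $H$ large, then $\phi$ narrow, then $\delta$ small. This gives
$\cL\le(1+\eta)\cL_0$. The loops are almost surely disjoint, as in Section 3, and
each has growth at most $14/\eta$.

It remains to bound $Q$. Let $g_r$ be the Gaussian with transform
$e^{-k^2r^2/2}$. Integrating over spheres gives
$|g_r*\bO_\gamma|\le\kappa\,m(\gamma)/4\pi r^2$, while
$\int|g_r*\bO_\gamma|\le\kappa|\gamma|$. Hence
\[
2\int k^2e^{-k^2r^2}E_\gamma\,dk=\int|g_r*\bO_\gamma|^2d^3x
\le\frac{\kappa^2m(\gamma)|\gamma|}{4\pi r^2}.
\]
Taking $r=1/k_1$ and keeping one octave, we find
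\begin{equation}\label{oct}
\int_{k_1/2}^{k_1}E_\gamma\,dk\le\frac{e}{2\pi}\,\kappa^2m(\gamma)|\gamma| .
\end{equation}
Summing by (\ref{shot}) completes the proof of the following statement.

\begin{theorem}\label{T2}
For every classical flow and every $0<\eta\le1$, there is a representing tangle
of disjoint simple loops of circulation $\kappa$ with
\[
\cL\le(1+\eta)\,\frac{\av{|\bo|}}{\kappa},\qquad
\int_{k_1/2}^{k_1}Q(k)\,dk\le\frac{7\kappa^2\cL}{\eta}
\quad\text{for all }k_1>0 .
\]
The tangle is isotropic if the flow is.
\end{theorem}

\section{Quantized circulation and the least $k^{-1}$ tail}

A large line density does not by itself force a large spectrum at a given scale,
since nearby antiparallel lines cancel. A lower bound on $Q$ must use
quantization directly. We use the fact that circulation takes values in
$\kappa\mathbb Z$, which is also behind the small-scale circulation statistics
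observed in \cite{MPK,PMK}. We measure the tail by
\begin{equation}\label{Lam}
\Lambda(r)=\int_0^\infty\frac{4\pi k\,Q(k)}{\kappa^2}\;
\frac{G(kr)}{(kr)^2}\,d(kr).
\end{equation}
The weight has integral $1$, so $\Lambda(r)$ is an average of $4\pi kQ/\kappa^2$
around $k\sim1/r$. A pure tail $Q=\kappa^2\cL/4\pi k$ has $\Lambda=\cL$.

Consider any representing tangle, Poisson or not. Let $\Phi$ and $\Phi_{\rm cl}$
be the fluxes of $\bO$ and $\bo$ through a randomly oriented disk of radius $r$.
A Fourier mode of vorticity has flux $\pi r^2j(kr\sin\theta)\,\bn\cdot\hat\bO$. By
(\ref{G}), the squared modulus of this flux averages over $\bn$ to
$\pi^2rG(kr)|\hat\bO|^2/k^3$. Therefore
\begin{equation}\label{flux}
\av{(\Phi-\Phi_{\rm cl})^2}=2\pi^2r\int Q(k)G(kr)\frac{dk}{k}
=\frac\pi2\,\kappa^2r^2\Lambda(r).
\end{equation}
For almost every disk, $\Phi/\kappa$ is the signed number of crossings, so
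$\Phi^2\ge\kappa|\Phi|$. Since $\av{\Phi\,|\,\bu}=\Phi_{\rm cl}$,
\[
\av{(\Phi-\Phi_{\rm cl})^2}=\av{\Phi^2}-\av{\Phi_{\rm cl}^2}
\ge\kappa\av{|\Phi_{\rm cl}|}-\av{\Phi_{\rm cl}^2}.
\]
The Cauchy--Schwarz inequality gives $\av{\Phi_{\rm cl}^2}\le\pi^2r^4U_1^2/3$.
The mean modulus of an increment of $\bo$ over a distance at most $r$ is at most
$rU_2$. Hence $\av{|\Phi_{\rm cl}|}\ge\pi r^2(\av{|\bo|}/2-rU_2)$, and
\begin{equation}\label{floor}
\Lambda(r)\ge\cL_0-\frac{2rU_2}{\kappa}
-\frac{2\pi}{3}\Bigl(\frac{rU_1}{\kappa}\Bigr)^2 .
\end{equation}

Conversely, the tangle of Theorem \ref{T2} has $\Lambda(r)\to\cL$ as $r\to0$.
Define $\Lambda_\gamma$ by (\ref{Lam}) with $E_\gamma$ in place of $Q$. For a ring,
$\Lambda_\gamma\to|\gamma|$ by (\ref{ring}). For a simple polygon, the computation
in (\ref{flux}) gives $\Lambda_\gamma=(2/\pi r^2)\int N^2d^3x\,d\bn$, where $N$ is
the signed number of crossings of the disk centred at $\bx$. The unsigned number
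integrates to $\pi r^2|\gamma|/2$. For small $r$, multiple crossings occur only
when $\bx$ is within $O(r)$ of a vertex, which is a volume $O(r^3)$. So again
$\Lambda_\gamma\to|\gamma|$. Finally, (\ref{oct}) and the bound
$G(y)/y\le C\min(y^2,1/y)$ give $\Lambda_\gamma\le C|\gamma|/\eta$ for all $r$.
Dominated convergence in (\ref{shot}) proves the claim.

\begin{theorem}\label{T3}
Every tangle that represents $\bu$ obeys (\ref{floor}) for all $r>0$. Over all
such tangles,
\[
\inf\cL=\inf\,\liminf_{r\to0}\Lambda(r)=\av{|\bo|}/\kappa ,
\]
and the tangles of Theorem \ref{T2} approach both infima as $\eta\to0$.
\end{theorem}

Take the Gaussian Kolmogorov flow of Section 3 with $R_0\ge2\ell$. Then $U_1$,
$U_2$ and $\cL_0$ are of order $\kappa/\ell^2$, $\kappa/\ell^3$ and $\ell^{-2}$.
By (\ref{floor}), $\Lambda(r)\ge\cL_0/2$ once $r$ is below a fixed fraction of
$\ell$. No representing tangle can therefore postpone the $k^{-1}$ tail beyond
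$k\sim1/\ell$. The rings in (\ref{three}) are optimal up to a constant factor,
both in length and in the size of the tail.

\section{Kelvin waves of finite amplitude and the 3D spectrum}

For a line carrying Kelvin waves with displacement spectrum $Ap^{-s}$, power
counting at small amplitude gives a correction $\delta E\propto k^{2-s}$
\cite{N13}. Its coefficient was not computed. With $s=11/3$ \cite{LN}, this term
was later interpreted as a small Kolmogorov-type part of the 3D spectrum
\cite{N19}. The leading term at large $k$ is expected to be fixed by the length
of the line (see, e.g., \cite{HH}). We compute both terms without expanding in
the amplitude.

Let $\bs(z)=(\br(z),z)$, where the two components of $\br$ are independent,
identically distributed, centred stationary Gaussian processes with
\[
\av{\br(0)\cdot\br(z)}=\int_{-\infty}^\infty S(p)\cos pz\,dp,\qquad
S(p)=A(p^2+p_0^2)^{-s/2},\qquad 3<s<4 .
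\]
This range includes $s=17/5$ \cite{KS} and $s=11/3$. Put $\alpha=s-3$. The
increment of each component has variance $D(z)=\int(1-\cos pz)S\,dp$. For $z>0$
the covariance is proportional to $z^{(s-1)/2}K_{(s-1)/2}(p_0z)$. Thus $D$ is
increasing, its derivatives decay exponentially, and near $z=0$
\begin{equation}\label{D}
D=\sigma^2z^2-Bz^{2+\alpha}+O(z^4),\qquad
\sigma^2=\tfrac12\int p^2S\,dp,\qquad
B=\frac{\pi A}{\Gamma(3+\alpha)\sin(\pi\alpha/2)} .
\end{equation}
This expansion may be differentiated term by term.

Write $|\br(z)-\br(0)|^2=2Dw$. The variable $w$ has density $e^{-w}$. In each
component, the slopes at $0$ and $z$ have covariance $D''/2$, and each has
covariance $D'/2$ with the increment. Gaussian regression then gives
\[
W\equiv\av{\bs'(0)\cdot\bs'(z)\,|\,w}=1+D''+(w-1)\frac{D'^2}{2D}.
\]
By (\ref{loop}), the spectrum per unit length of the $z$ axis is exactly
\begin{equation}\label{KW}
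E(k)=\frac{\kappa^2}{2\pi^2k}\int_0^\infty dw\,e^{-w}\int_0^\infty dz\;
W\,\frac{\sin kr}{r},\qquad r=\sqrt{z^2+2wD(z)} .
\end{equation}
The infinite-length limit and the order of integration are justified below.

Put $\lambda=(1+2\sigma^2w)^{1/2}$. Since $0\le D\le\sigma^2z^2$ and $D'\ge0$, we
have $z\le r\le\lambda z$ and $r_z=(z+wD')/r\ge1/\lambda$. We may therefore use
$r$ as the variable, and the inner integral becomes
$\int_0^\infty g(r)\sin(kr)\,dr/r$ with $g=W/r_z$. From (\ref{D}),
\[
W=\lambda^2-B(1+\alpha)(\alpha+2w)z^\alpha+\dots,\qquad
r_z=\lambda-B(1+\alpha)\,w\,z^\alpha/\lambda+\dots
\]
Dividing, and using $z\simeq r/\lambda$, we obtain
\begin{equation}\label{g}
g(r)=\lambda-B(1+\alpha)(\alpha+w)\lambda^{-1-\alpha}r^\alpha+h(r).
\end{equation}

To bound $h$, use units in which $p_0=1$, and let $P(w)$ denote various
polynomials, whose coefficients may depend on $A$ and $s$. Write
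\[
g=W\,\frac{(1+2wD/z^2)^{1/2}}{1+wD'/z}.
\]
For $z\le1$, each of $D/z^2$, $D'/z$, $D''$ and $D'^2/D$ has the form
$c_0+c_1z^\alpha+O(z^{2\alpha})$, also after applying $z\,d/dz$. The denominator
and the argument of the root are at least $1$. Taylor's formula therefore gives
$|h|+r|h'|\le P(w)r^{2\alpha}$. For $z\ge1$, the decay of the derivatives of $D$
gives $|g|+r|g'|\le P(w)$. One integration by parts then shows that the inner
integral in (\ref{KW}) converges, with truncations bounded by $P(w)$ at fixed
$k$. This justifies (\ref{KW}).

Fix $\beta$ with $\alpha<\beta<\min(2\alpha,1)$. The two bounds imply
$|h|+r|h'|\le P(w)r^\beta$ for all $r$. Split the integral of $h\sin(kr)/r$ at
$r=1/k$ and integrate the outer part by parts. Both parts are at most
$P(w)k^{-\beta}$, which is integrable against $e^{-w}$. The first two terms of
(\ref{g}) are integrated with
\[
\int_0^\infty\frac{\sin kr}{r}\,dr=\frac\pi2,\qquad
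\int_0^\infty r^{\alpha-1}\sin kr\,dr
=\Gamma(\alpha)\sin\frac{\pi\alpha}2\;k^{-\alpha}.
\]
Inserting the value of $B$, we arrive at the following result.

\begin{theorem}\label{T4}
For every amplitude $A>0$ and every $3<s<4$, as $k\to\infty$,
\[
E(k)=\frac{\kappa^2}{4\pi}\Bigl[\frac{\bar\lambda}{k}-c_s\,k^{2-s}
+O(k^{-1-\beta})\Bigr],
\]
where $\bar\lambda=\int_0^\infty\lambda\,e^{-w}dw$ is the mean length of the line
per unit $z$, and
\[
c_s=\frac{2A}{(s-1)(s-3)}\int_0^\infty(s-3+w)\,\lambda^{2-s}e^{-w}\,dw>0 .
\]
\end{theorem}

The exponent $2-s$ found in \cite{N13} thus survives at every amplitude, but the
term is a deficit. For small slopes and $s=11/3$ it is
$-(15/32\pi)\kappa^2Ak^{-5/3}$. It is also not the leading effect of the waves.
Their added length contributes $\kappa^2(\bar\lambda-1)/4\pi k$, which is of the
same order in the amplitude and dominates at large $k$. Power counting misses
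this term because, for $s>3$, the squared increment begins with $z^2$ and not
with $z^{s-1}$.

\section{Conclusions}

Loops of a single circulation can represent any homogeneous flow with finite
$U_0$ and $U_2$. For a Kolmogorov flow, the ring ensemble gives the entire
spectrum in closed form. At small $k$ it is proportional to $k^2$. At
intermediate $k$ it is the $-5/3$ law, with relative error $O((k\ell)^{4/3})$ over
any number of decades. At large $k$ it is proportional to $k^{-1}$. This last
range cannot be removed: in the averaged sense of (\ref{Lam}), its least value is
$\kappa\av{|\bo|}/4\pi k$. Gaussian Kelvin waves on a single line give no
Kolmogorov range at large $k$, since their $k^{-5/3}$ term is subleading and
negative.

These results settle the kinematic question of whether, and at what cost,
quantized filaments can imitate classical turbulence. The exponent $-5/3$ enters
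through the prescribed flow. Whether the dynamics of the lines selects or
preserves such ensembles remains open.

\end{document}
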